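# A SHORT PROOF OF THE EXACTNESS AND THE ERROR BOUNDS OF A SCHEME FOR DIFFUSIONS WITH DISCONTINUOUS COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

We give a short proof that the scheme of Lejay and Martinez is exact for piecewise constant coefficients, and that otherwise its bias is at most proportional to the uniform error made on the coefficients. Exactness is obtained by folding an ordinary differential equation around the interface. The parabolic error follows from one weighted energy inequality, and is bounded in total variation. We also show that the original estimate for square integrable data requires a factor $t^{-1/4}$.

**1. Introduction.** This article is concerned with the simulation of the diffusion process $X$ generated by

$$L=\frac{\rho}{2}\frac{d}{dx}\Big(a\frac{d}{dx}\Big)+b\frac{d}{dx},\tag{1}$$

whose *characteristic* $(a,\rho,b)$ may be discontinuous. Lejay and Martinez [12] absorb the drift into $a$ and $\rho$, freeze these coefficients on a grid, and move the particle by successive exits from intervals. Their main result has two parts: the algorithm is exact for the frozen coefficients (Sections 7 and 9 of [12]), and freezing produces an error of first order (Propositions 6 and 7 of [12]).

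Their proof of exactness derives a stochastic differential equation (SDE) with local time, using Dirichlet forms and Le Gall's theorem [10], and then works with the excursions of the skew Brownian motion. Their parabolic estimate is split into cases and involves a cut-off and a smoothing of the coefficients. We use none of these tools.

The argument for exactness can be seen on a single interface. After a change of variable, $L$ acts as $\frac12g''$ away from $0$, on functions such that $\theta g'(0+)=(1-\theta)g'(0-)$. This condition says precisely that the folded function

$$\bar g(y)=\theta g(|y|)+(1-\theta)g(-|y|)$$

is differentiable at $0$. Folding thus removes the interface without changing the value at $0$, and only Brownian quantities are left. For the error, we compare the two resolvents in a norm concentrated within distance $\sqrt t$ of the starting point, and we integrate along a contour.

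Both devices have a history. Reflection arguments for the skew Brownian motion are classical: see Walsh [16] and the survey [11], Section 2.4. Exponential weights come from Combes and Thomas [5] and Davies [6]. The closest analytic works are [1] and [2], which treat such operators with complex coefficients, including kernel bounds and analytic dependence on the coefficients. We need only an elementary part of that method, and we prove it in full. Other stability estimates for semi-groups are given in [4] in higher dimension, and in [13] for resistance forms. Random walk variants of the scheme are studied by Étoré [7] and by Étoré and Lejay [8], who already compute transitions from elliptic problems.

*Outline of the article.* Sections 2 and 3 set up the process and its semi-group. Section 4 contains the folding argument, and Section 5 the error estimates. The algorithm is treated in Section 6, which completes the proof. Section 7 is a complement, in which we recover the SDE of [12].

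HYPOTHESES. The domain $G$ is $\mathbb R$ or a bounded interval $(\ell,r)$. Each finite endpoint carries a Dirichlet or a Neumann condition, and $D$ is the set of Dirichlet endpoints. The hitting time of $D$ is $\tau$. All characteristics are measurable and satisfy

$$0<\lambda\le a,\rho\le\Lambda,\qquad |b|\le\Lambda .$$

A tilde marks the objects attached to a second characteristic, and

$$\varepsilon=\|a-\tilde a\|_\infty+\|\rho-\tilde\rho\|_\infty+\|b-\tilde b\|_\infty .$$

Constants $C$ depend only on $\lambda$, $\Lambda$, $G$ and, in parabolic estimates, the horizon $T$. Fix $x_0\in G$ and set

$$h(x)=2\int_{x_0}^x\frac{b}{a\rho}\,dy,\qquad q=ae^{h},\qquad m=\frac{e^{h}}{\rho},\qquad\text{so that}\quad Lv=\frac{(qv')'}{2m}.$$

A *grid* is a locally finite set $\mathcal J\subset\overline G$ containing the finite endpoints. Its *cells* are the components of $G\setminus\mathcal J$. The characteristic is *frozen* if $q$ and $m$ are constant on each cell. For $b=0$, this means that $a$ and $\rho$ are piecewise constant.

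THEOREM. (i) *For a frozen characteristic, the algorithm of Section 6 stops almost surely, and its output has the law of $(T\wedge\tau,X_{T\wedge\tau})$. One may take $T=\infty$ if $D\neq\varnothing$.*

(ii) *Let $G$ be bounded. If $Lu=\tilde L\tilde u=0$ with the same boundary values $u_\ell$ and $u_r$, then*

$$\|u-\tilde u\|_\infty\le C\varepsilon\,|u_r-u_\ell|.$$

(iii) *Let $u$ and $\tilde u$ solve $\partial_tu=Lu$ and $\partial_t\tilde u=\tilde L\tilde u$, with homogeneous boundary conditions and the same initial condition $\varphi\in\mathrm L^2(G)$. Then, for $0<t\le T$,*

$$\|u(t,\cdot)-\tilde u(t,\cdot)\|_\infty\le C\varepsilon\,\min\big\{\|\varphi\|_\infty,\ t^{-1/4}\|\varphi\|_2\big\}.$$

Part (ii) is Proposition 6 of [12]. Since $\|\varphi\|_\infty\le C\|\varphi\|_{\mathrm H^1}$, part (iii) contains Proposition 7(ii) of [12]. Proposition 7(i) of [12] asserts the $\mathrm L^2$ bound for $\rho\equiv1$ without the factor $t^{-1/4}$. That statement is false, and the factor is optimal (Remark 1).

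**2. The stochastic process.** We use the classical construction by time change ([9], Chapter 5). Set $S(x)=\int_{x_0}^x dy/q$. Let $W$ be a Brownian motion started at $S(x)$. It is reflected at the ends of $S(G)$ if $G$ is bounded, and run until it leaves $S(G)$ otherwise. Define

$$A_t=\int_0^t(qm)(S^{-1}(W_s))\,ds,\qquad X_t=S^{-1}(W_{A^{-1}(t)}),$$

and stop $X$ at $\tau$. This is a continuous strong Markov process, and $\tau<\infty$ almost surely if $D\ne\varnothing$.

LEMMA 1. *The process $X$ does not explode. Let $I$ be an interval, open relative to $\overline G$, and let $\sigma$ be the minimum of $\tau$ and the exit time from $I$. Assume that $v$ and $qv'$ are locally absolutely continuous on $\overline I$, that $Lv$ is locally bounded, and that $qv'=0$ at the Neumann endpoints lying in $I$. Then $v(X_{t\wedge\sigma})-\int_0^{t\wedge\sigma}Lv(X_s)\,ds$ is a local martingale. If $v$ and $Lv$ are bounded, then for $\alpha>0$ and $x\in I$,*

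$$v(x)=\mathbb E_x\Big[\int_0^\sigma e^{-\alpha t}(\alpha v-Lv)(X_t)\,dt+e^{-\alpha\sigma}v(X_\sigma)\Big].\tag{2}$$

PROOF. The first two derivatives of $v\circ S^{-1}$ are $qv'$ and $2qm\,Lv$, evaluated at $S^{-1}$. Apply Itô's formula to $v\circ S^{-1}(W)$, in which the reflection terms vanish, and change time. This gives the martingale property up to a possible explosion.

For $G=\mathbb R$, the function $v(x)=1+\int_0^x y\,dy/a(y)$ tends to $+\infty$ at infinity and satisfies $Lv=\rho/2+bx/a\le Cv$. Hence $e^{-Ct}v(X_t)$ is a positive supermartingale up to the exit from any bounded interval, which rules out explosion. Formula (2) follows by optional stopping. □

**3. The semi-group.** Let $V$ be the space of complex functions of $\mathrm H^1(G)$ vanishing on $D$, and let

$$Q_z(v,w)=\int_G\Big(\frac z\rho\,v\bar w+\frac a2\,v'\bar w'-\frac b\rho\,v'\bar w\Big)\,dy .$$

As usual, $(z-L)v=\varphi$ means that $v\in V$ and $Q_z(v,w)=\int\varphi\bar w/\rho$ for all $w\in V$.

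For $\kappa\ge1$, let $\eta$ be either the constant $1$ or the weight $\eta(y)=e^{-\kappa|y-x|}$. Set

$$\Sigma_\kappa=\{z:\ |z|\ge K\kappa^2,\ |\arg z|\le3\pi/4\},\qquad N(v)^2=\int_G\eta^2\big(|z||v|^2+|v'|^2\big)\,dy .$$

LEMMA 2. *One can choose $K\ge1$, depending only on $\lambda$ and $\Lambda$, so that for all $z\in\Sigma_\kappa$, $v\in V$ and $x\in\overline G$,*

$$N(v)^2\le C\,|Q_z(v,\eta^2v)|\qquad\text{and}\qquad |v(x)|\le C|z|^{-1/4}N(v).$$

PROOF. We have

$$Q_z(v,\eta^2v)=z\int\frac{\eta^2|v|^2}{\rho}+\int\frac{a\eta^2|v'|^2}{2}+\int\Big(a\eta\eta'-\frac{b\eta^2}{\rho}\Big)v'\bar v .$$

After multiplication by $e^{-i(\arg z)/2}$, the sum of the first two terms has real part at least $\cos(3\pi/8)\min\{1/\Lambda,\lambda/2\}N(v)^2$. Since $|\eta'|\le\kappa\eta$, the modulus of the third term is at most

$$(\Lambda+\Lambda/\lambda)\,\kappa|z|^{-1/2}N(v)^2\le(\Lambda+\Lambda/\lambda)K^{-1/2}N(v)^2 .$$

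It is absorbed for $K$ large, which gives the first inequality.

For the second, apply $|g(x)|^2\le|G|^{-1}\|g\|_2^2+2\|g\|_2\|g'\|_2$ to $g=\eta v$. Here $\eta(x)=1$, $\|g\|_2\le|z|^{-1/2}N(v)$ and $\|g'\|_2\le2N(v)$. □

By Lemma 2 with $\eta=1$ and the Lax–Milgram theorem, $R_z=(z-L)^{-1}$ exists for $z\in\Sigma_1$. Testing the equation for $R_z\varphi$ against $\eta^2R_z\varphi$ gives, for either choice of $\eta$,

$$N(R_z\varphi)\le C|z|^{-1/2}\|\eta\varphi\|_2,\qquad z\in\Sigma_\kappa.\tag{3}$$

In particular, $\|R_z\|\le C/|z|$ on $\mathrm L^2(G)$ for $z\in\Sigma_1$. This is the standard condition for $L$ to generate an analytic semi-group ([14], Sections 1.7 and 2.5). The weak solution of the parabolic problem is therefore

$$u(t,\cdot)=\frac1{2\pi i}\int_{\partial\Sigma_\kappa}e^{tz}R_z\varphi\,dz,\tag{4}$$

where the contour is oriented upward and, by Cauchy's theorem, $\kappa\ge1$ is arbitrary. By (3), the integral converges in $\mathrm H^1(G)$, so it may be evaluated at any point. Taking $\kappa=\max\{1,t^{-1/2}\}$ yields

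$$\|u(t,\cdot)\|_{\mathrm H^1}\le C(1+t^{-1/2})e^{Kt}\|\varphi\|_2.\tag{5}$$

The following standard fact identifies $X$ with the process of [12].

PROPOSITION 1. *For $t>0$ and $\varphi\in\mathrm L^2(G)$, $u(t,x)=\mathbb E_x[\varphi(X_t);t<\tau]$.*

PROOF. Let $\varphi\in\mathcal C_c(\overline G)$, $\alpha>K$ and $v=R_\alpha\varphi$. The function $v$ is bounded and vanishes on $D$. By the weak formulation, $qv'$ is locally absolutely continuous and vanishes at the Neumann endpoints, and $Lv=\alpha v-\varphi$.

By (2) with $I=\overline G$, $v(x)$ is the Laplace transform of $t\mapsto\mathbb E_x[\varphi(X_t);t<\tau]$. It is also that of $t\mapsto u(t,x)$, pointwise evaluation being justified by (5). Both functions are right-continuous for $t>0$, so they coincide. As $\varphi\mapsto u(t,x)$ is continuous on $\mathrm L^2(G)$, the identity extends to this space. □

**4. Diffusions with frozen coefficients.**

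4.1. *Freezing the coefficients.* Consider any characteristic, and a grid whose cells have length at most $\Delta\le1$. Let $\omega$ bound the oscillations of $a$ and $\rho$ on each cell. Pick a point $\hat x$ in each cell and set there

$$\tilde a=a(\hat x)e^{h(\hat x)-h},\qquad\tilde\rho=\rho(\hat x)e^{h-h(\hat x)},\qquad\tilde b=b\,\frac{\tilde a\tilde\rho}{a\rho}.$$

Then $\tilde h=h$, $\tilde q=q(\hat x)$ and $\tilde m=m(\hat x)$. Thus $\tilde L$ is frozen: it is obtained by removing the drift and then taking piecewise constant coefficients. Since $|h'|\le2\Lambda/\lambda^2$, the new characteristic satisfies our hypotheses with constants depending only on $\lambda$ and $\Lambda$, and

$$\varepsilon\le C(\omega+\Delta).\tag{6}$$

This holds on $\mathbb R$ as well, although $e^h$ may be unbounded.

4.2. *The behavior at a node.* Assume now that the characteristic is frozen on $\mathcal J=\{x_k\}$. Set

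$$\Phi(x)=\int_{x_0}^x\frac{dy}{\sqrt{a\rho}},\qquad Y=\Phi(X),\qquad y_k=\Phi(x_k).$$

We call the $y_k$ *nodes*. Let $c=\sqrt{qm}$ on the cells and $c=0$ outside $\overline G$. For $v=g\circ\Phi$, we have on each cell

$$qv'=c\,g'\circ\Phi,\qquad Lv=\tfrac12\,g''\circ\Phi .$$

By Lemma 1 with $g(y)=y$ and $g(y)=y^2$, and by Lévy's theorem, $Y$ is a Brownian motion until it hits a node. At a node outside $\Phi(D)$, the condition imposed on $qv'$ in Lemma 1 reads

$$\theta_k\,g'(y_k+)=(1-\theta_k)\,g'(y_k-),\qquad\theta_k=\frac{c(x_k+)}{c(x_k+)+c(x_k-)}.\tag{7}$$

The values $\theta_k=1$ and $\theta_k=0$ correspond to Neumann endpoints. Choose $\delta_k>0$ such that $(y_k-\delta_k,y_k+\delta_k)$ contains no other node.

LEMMA 3. *Let $Y$ start at $y_k\notin\Phi(D)$, and let $\sigma$ be its exit time from $(y_k-\delta_k,y_k+\delta_k)$. Let $B$ be a Brownian motion started at $0$, with exit time $\sigma_B$ from $(-\delta_k,\delta_k)$. Let $\xi$ be an independent sign with $\mathbb P[\xi=1]=\theta_k$. Then, for every $s\in(0,\infty]$,*

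$$(s\wedge\sigma,\ Y_{s\wedge\sigma})\overset{\rm law}{=}(s\wedge\sigma_B,\ y_k+\xi|B_{s\wedge\sigma_B}|).$$

PROOF. We take $y_k=0$ and drop the index $k$. Fix $\alpha>0$, $f\in\mathcal C([-\delta,\delta])$ and $\gamma_\pm\in\mathbb R$. Solve $\alpha g-\frac12g''=f$ on $[-\delta,0]$ and on $[0,\delta]$, with $g(\pm\delta)=\gamma_\pm$ and a common value $g(0)$. The quantity $\theta g'(0+)-(1-\theta)g'(0-)$ is affine in $g(0)$, with slope $-\sqrt{2\alpha}\coth(\delta\sqrt{2\alpha})\ne0$. We may thus choose $g(0)$ so that (7) holds. By (2),

$$g(0)=\mathbb E\Big[\int_0^\sigma e^{-\alpha t}f(Y_t)\,dt+e^{-\alpha\sigma}g(Y_\sigma)\Big].$$

Now set $\bar g(y)=\mathbb E[g(\xi|y|)]$ and $\bar f(y)=\mathbb E[f(\xi|y|)]$. The function $\bar g$ is even, and $\bar g'(0+)=0$ by (7). So $\bar g$ is of class $\mathcal C^2$ and solves $\alpha\bar g-\frac12\bar g''=\bar f$ on the whole interval. Itô's formula for $B$ gives

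$$g(0)=\bar g(0)=\mathbb E\Big[\int_0^{\sigma_B}e^{-\alpha t}f(\xi|B_t|)\,dt+e^{-\alpha\sigma_B}g(\xi\delta)\Big].$$

Compare the two expressions and invert the Laplace transforms. With $f=0$, we find that $(\sigma,Y_\sigma)$ has the law of $(\sigma_B,\xi\delta)$. With $\gamma_\pm=0$, we find that

$$\mathbb E[f(Y_s);s<\sigma]=\mathbb E[f(\xi|B_s|);s<\sigma_B]$$

for every $s$, both sides being right-continuous. These two identities give the claim on $\{\sigma\le s\}$ and on $\{\sigma>s\}$, respectively. □

**5. Error estimates.** In this section the two characteristics are arbitrary.

5.1. *The elliptic problem.*

PROOF OF PART (ii). The equation $Lu=0$ says that $qu'$ is constant. Hence

$$u=u_\ell+(u_r-u_\ell)\,p,\qquad p(x)=\frac{\int_\ell^x dy/q}{\int_\ell^r dy/q}.$$

As $G$ is bounded, $|\log q-\log\tilde q|\le C\varepsilon$, and so $|\log p-\log\tilde p|\le2C\varepsilon$ on $G$. Since $p$ and $\tilde p$ lie in $(0,1]$, it follows that $|p-\tilde p|\le2C\varepsilon$. □

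When $D=\{\ell,r\}$, the construction of $X$ shows that $p(x)=\mathbb P_x[X_\tau=r]$, so that $u(x)=\mathbb E_x[u(X_\tau)]$.

5.2. *The parabolic problem.*

PROOF OF PART (iii). Fix $x$ and $t$, and take $\kappa=\sqrt{T/t}$ and $\eta(y)=e^{-\kappa|y-x|}$. For $z\in\Sigma_\kappa$, set $v=R_z\varphi$ and $w=\tilde R_z\varphi-v$. Subtracting the two weak formulations gives

$$\tilde Q_z(w,\psi)=\int\Big(\frac1{\tilde\rho}-\frac1\rho\Big)\varphi\bar\psi+(Q_z-\tilde Q_z)(v,\psi),\qquad\psi\in V.$$

Take $\psi=\eta^2w$. By Lemma 2, the Cauchy–Schwarz inequality and $1\le\kappa\le|z|^{1/2}$,

$$\begin{aligned}N(w)^2&\le C\varepsilon\int\eta^2\big(|\varphi||w|+|z||v||w|+|v'||w'|+\kappa|v'||w|\big)\\&\le C\varepsilon\big(|z|^{-1/2}\|\eta\varphi\|_2+N(v)\big)N(w).\end{aligned}$$

With (3) and the second inequality of Lemma 2, this yields

$$|w(x)|\le C\varepsilon|z|^{-3/4}\|\eta\varphi\|_2 .$$

We insert this bound in (4). The substitution $\zeta=tz$ maps $\partial\Sigma_\kappa$ onto a contour that does not depend on $t$, along which $|e^\zeta||\zeta|^{-3/4}$ is integrable. Therefore

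$$|u(t,x)-\tilde u(t,x)|\le C\varepsilon\,t^{-1/4}\|\eta\varphi\|_2 .$$

Finally, $\|\eta\varphi\|_2$ is at most $\|\varphi\|_2$, and also at most $\|\eta\|_2\|\varphi\|_\infty\le(t/T)^{1/4}\|\varphi\|_\infty$. □

The constant here depends on $G$ only through a lower bound on its length.

REMARK 1. Both bounds in (iii) are sharp. Take $G=\mathbb R$, $\rho=\tilde\rho=1$, $b=\tilde b=0$, $a=1$ and $\tilde a=1+\varepsilon$. For a given $t$, let $\varphi(y)=t^{-1/4}e^{-y^2/2t}$. Then $\|\varphi\|_2=\pi^{1/4}$ and $\|\varphi\|_\infty=t^{-1/4}$, while

$$u(t,0)-\tilde u(t,0)=t^{-1/4}\big(2^{-1/2}-(2+\varepsilon)^{-1/2}\big).$$

Letting $t\to0$ contradicts Proposition 7(i) of [12] as it is stated. The cause is inequality (31) of [12], which bounds the supremum norm by the parabolic energy norm and fails on this example. That inequality is also used there for Proposition 7(ii), whose conclusion is correct by part (iii).

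**6. The algorithm.** We keep the notation of Section 4.2. The following is the main loop of [12], Section 9.2. Start from $(t,y)=(0,\Phi(x))$ and repeat the steps below, each time with a new Brownian motion $B$ started at $0$.

- If $t=T$ or $y\in\Phi(D)$, return $(t,\Phi^{-1}(y))$ and stop.
- Otherwise, if $y$ is not a node, let $s$ be the minimum of $T-t$ and the first time $y+B$ hits a node. Replace $(t,y)$ by $(t+s,\,y+B_s)$.
- Otherwise $y=y_k$ for some $k$. Let $s$ be the minimum of $T-t$ and the exit time of $B$ from $(-\delta_k,\delta_k)$. Draw an independent sign $\xi$ with $\mathbb P[\xi=1]=\theta_k$, and replace $(t,y)$ by $(t+s,\,y+\xi|B_s|)$.

Only the pair $(s,B_s)$ has to be sampled, and its law is given by classical series.

PROOF OF PART (i). To each point outside $\Phi(D)$, attach the open interval used above: the image of its cell, or $(y_k-\delta_k,y_k+\delta_k)$ for the node $y_k$. Set $T_0=0$. While $T_j<T\wedge\tau$, let $T_{j+1}$ be the minimum of $T$ and the first time after $T_j$ at which $Y$ leaves the interval attached to $Y_{T_j}$. These intervals do not meet $\Phi(D)$, so $T_{j+1}\le T\wedge\tau$.

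By the strong Markov property, the Brownian behavior of $Y$ between nodes, and Lemma 3, the chain $(T_j,Y_{T_j})$ has the same transitions as the algorithm.

On the compact interval $[0,T\wedge\tau]$, the path of $Y$ is uniformly continuous and visits finitely many nodes. Of any two consecutive steps other than the last, one starts at a node $y_k$ and has length $\delta_k$ in space. The number of steps is therefore finite, and the chain ends at $(T\wedge\tau,Y_{T\wedge\tau})$. □

The theorem is proved. Together with Proposition 1 and (6), it gives the bias of the complete scheme.

COROLLARY 1. *For an arbitrary characteristic, let $(\hat T,\hat X)$ be the output of the algorithm applied to the frozen characteristic of Section 4.1, with $T<\infty$. For every bounded measurable $\varphi$,*

$$\big|\mathbb E[\varphi(\hat X);\hat X\notin D]-\mathbb E_x[\varphi(X_T);T<\tau]\big|\le C(\omega+\Delta)\|\varphi\|_\infty .$$

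The passage from compactly supported to bounded $\varphi$ is by dominated convergence. In particular, the bias is $O(\Delta)$ in total variation if $a$ and $\rho$ are uniformly Lipschitz between their jumps and the grid contains these jumps. No regularity of $b$ is needed.

**7. The SDE with local time.** The theorem does not use Proposition 5 of [12], but the construction of Section 2 also gives it quickly. We extend to reflecting endpoints the change of scale indicated in [12] for $G=\mathbb R$. We write $\mathcal L^y$ for the symmetric semi-martingale local time, and $\mathcal L^{y\pm}$ for its one-sided versions ([15], Chapter VI).

PROPOSITION 2. *Let $a$ and $\rho$ have bounded variation on bounded sets. Up to time $\tau$, $X$ is the unique strong solution of*

$$X_t=x+\int_0^t\sqrt{a\rho}(X_s)\,dB_s+\int\mathcal L^y_t(X)\,\nu(dy),\qquad\nu(dy)=\frac{da(y)}{a(y+)+a(y-)}+\frac{b}{a\rho}\,dy\ \text{ on }G,$$

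*with $\nu(\{\ell\})=1$ and $\nu(\{r\})=-1$ at Neumann endpoints.*

With this normalization, the density of $\nu$ carries a factor $1/\rho$ that is absent from formula (17) of [12].

PROOF. By construction, $Z=S(X)$ satisfies $dZ=(\sqrt{a\rho}/q)(X)\,dB$, plus a reflection term carried by the endpoints. Its local time is therefore continuous in the level on $S(G)$. The Itô–Tanaka formula for $S^{-1}$ gives

$$X_t=x+\int_0^t\sqrt{a\rho}(X_s)\,dB_s+\frac12\int_G\mathcal L_t^{S(y)}(Z)\,dq(y)+\int_0^t\mathbf 1_{\{X_s\in\partial G\}}\,dX_s .$$

By the occupation formula, $\mathcal L^{y\pm}(X)=q(y\pm)\mathcal L^{S(y)}(Z)$ for $y\in G$. Since $dq/(q(y+)+q(y-))=\nu(dy)$ on $G$, the third term equals $\int_G\mathcal L_t^y(X)\,\nu(dy)$.

Next, $\int_0^t\mathbf 1_{\{X_s=y\}}dX_s=\frac12(\mathcal L_t^{y+}-\mathcal L_t^{y-})(X)$, and the local time vanishes outside $\overline G$. The last term is thus $\mathcal L_t^\ell(X)-\mathcal L_t^r(X)$, and $X$ solves the equation.

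For uniqueness we rely, as [12] does, on [10] and [3]. Such an equation has a pathwise unique strong solution when the diffusion coefficient has bounded variation and lies between two positive constants, and $\nu$ is finite with $|\nu(\{y\})|\le1$ for all $y$. This applies after localization. □
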